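\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,cite}
\usepackage{slashed}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{{\bf Exact Fermion Number \\ and \\ Dynamical Hall Conductivity of Domain Walls}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fermion number of a planar domain wall with an arbitrary matrix mass profile is
expressed through the solution of a Riccati equation. The formula is exact in the magnetic
field, includes level crossings, and holds at any temperature and chemical potential. The
same equation gives the Hall conductivity at all frequencies and tangential momenta. As a
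result, the fermion number as a function of the chemical potential and the Hall conductivity
as a function of the frequency determine each other. For walls of any shape, the topological
formula for the fermion number is shown to be exact whenever the gradient of the chiral
phase is less than twice the local mass. The factor two is optimal.
\end{abstract}

\section{Introduction}\label{sec:Intro}
Solitons can carry a fermion number that is not an integer. The effect was discovered by
Jackiw and Rebbi \cite{JR}, extended to irrational values by Goldstone and Wilczek
\cite{GW}, and reviewed in \cite{NS}. A domain wall in $(3+1)$ dimensions acquires such a
charge when it is crossed by a magnetic flux. For a fermion mass whose phase changes from
$\theta^-$ to $\theta^+$, Mateos Guilarte and Vassilevich \cite{MV} used the resummed heat
kernel expansion of \cite{AFMV} to obtain
\begin{equation}
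N=-\nu\,\frac{\theta^+-\theta^-}{2\pi},\qquad k=-\frac{\theta^+-\theta^-}{2\pi},\qquad
\nu\equiv\frac{e}{2\pi}\int d^2x\,F_{12},\label{old}
\end{equation}
where $k$ is the level of the induced Chern-Simons term. Their computation keeps the first
order in $F_{12}$ and in the gradient of the mass. It is extended to other backgrounds by
homotopy invariance, which holds only while no level crosses zero. Earlier, Voloshin
\cite{Vol} had found $N$ to all orders in a uniform field for walls on which one component
of the mass is constant. Later work dealt with anomalies for position dependent mass
matrices \cite{KS} and with the smooth part of the $\eta$ invariant in the presence of
boundaries \cite{IV,FSV}.

Here we compute the fermion number of any planar wall with any number of flavours, at all
temperatures and chemical potentials, see (\ref{NT}) and (\ref{Nexact}). The mass is allowed
to vanish. For non-planar walls in arbitrary magnetic fields we find a condition
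(\ref{cond}), with an optimal constant, under which (\ref{old}) and its multiflavour
extension are exact. Several of the ideas involved are known in $(1+1)$ dimensions: the
adiabatic formula fails for narrow solitons \cite{MW}, the spectral asymmetry is encoded in
scattering data \cite{BB,NS}, and the thermal fermion number is not topological \cite{AD}.

Our main result concerns the Hall conductivity, which is related to the parity anomaly
\cite{NS83,Red}. The Chern-Simons level was computed for a particular wall in \cite{MB} and
for massless fermions with a boundary in \cite{KV}. Beyond this, the Hall response has been
studied in special geometries, such as a half-space with bag boundary conditions \cite{FKV}
and a slab \cite{FF}. Optical transitions of the states bound to a smooth interface were
considered in \cite{LG}. For a general wall, it was stressed in \cite{MV} that the
derivative corrections to the Chern-Simons action do not follow from (\ref{old}). We compute
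the corrections with tangential derivatives to all orders and for every profile, see
(\ref{kp}). It turns out that they do follow from the fermion number, once its dependence on
the chemical potential is known. The resulting relation (\ref{main}) extends the
St\v{r}eda formula \cite{Str}, $k=N/\nu$, to all frequencies.

\section{Fermion number}\label{sec:fer}
We take $n$ flavours of Dirac fermions. In the conventions of \cite{MV} the Hamiltonian is
\begin{equation}
H=-\ii\alpha^jD_j+\beta\varphi_1+\ii\beta\gamma^5\varphi_2,\qquad
D_j=\partial_j-\ii eA_j,\qquad \gamma^5=-\ii\alpha^1\alpha^2\alpha^3 .\label{H}
\end{equation}
The Hermitian $n\times n$ matrices $\varphi_{1,2}$ form an arbitrary complex matrix
$m=\varphi_1+\ii\varphi_2=U|m|$, where $U$ is unitary and $|m|=(m^\dag m)^{1/2}$. For $n=1$
we write $m=\varphi e^{\ii\theta}$. The coordinates $x^1,x^2$ run over a torus, so that
$\nu$ is an integer, and $z=x^3$ runs over the real line. A prime denotes $\partial_z$.

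In this section the wall is planar. This means that $m=m(z)$ is smooth with exponentially
decaying derivatives, $A_3=0$, and $A_{1,2}$ are smooth and independent of $z$. The strength
and the shape of $F_{12}$ are not restricted. We call the wall gapped if the limits
$m^\pm=U^\pm|m^\pm|$ at $z\to\pm\infty$ are invertible.

By $\Tr$ we mean the matrix trace of the kernel at coinciding points, integrated over
$|z|<L$, in the limit $L\to\infty$. At temperature $T$ and chemical potential $\mu$ we define
\begin{eqnarray}
&&N(T,\mu)=-\tfrac12\lim_{t\to+0}\Tr\bigl[\cF(H)-\mathrm{erf}(\sqrt t\,H)\bigr],\label{Ndef}\\
&&\cF(E)=\tfrac12\Bigl(\tanh\frac{E-\mu}{2T}+\tanh\frac{E+\mu}{2T}\Bigr).\nonumber
\end{eqnarray}
This is the part of the mean charge that is even in $\mu$. The odd part contains the charge
of the doped bulk and will not be needed. The error function is the usual heat kernel
regulator, since $\mathrm{sgn}\,E-\mathrm{erf}(\sqrt tE)=\int_t^\infty
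d\tau\,(\pi\tau)^{-1/2}Ee^{-\tau E^2}$. Thus at $T=\mu=0$ we have $N=-\frac12\eta(0,H)$.

With two sets of Pauli matrices, choose $\alpha^{1,2}=\sigma_{1,2}\otimes1$,
$\alpha^3=\sigma_3\otimes\tau_3$ and $\beta=-\sigma_3\otimes\tau_2$. Then
\begin{equation}
H=\cD\otimes1+\sigma_3\otimes h,\qquad \cD=-\ii(\sigma_1D_1+\sigma_2D_2),\qquad
h=\begin{pmatrix}-\ii\partial_z&\ii m^\dag\\-\ii m&\ii\partial_z\end{pmatrix}.\label{h}
\end{equation}
On the complement of $\ker\cD$, the unitary operator $\ii\sigma_3\,\mathrm{sgn}\,\cD$
anticommutes with $H$ and commutes with the cutoff in $z$. On $\ker\cD$ we have $H=\pm h$
according to the sign of $\sigma_3$, and the index of $\cD$ is $\nu$. As for compact product
manifolds \cite{Gil}, it follows that
\begin{equation}
\Tr f(H)=\nu\,\Tr f(h)\label{fact}
\end{equation}
for every odd Schwartz function $f$.

To study $h$, write $(h+\ii\kappa)\psi=0$ with $\re\kappa>0$ in components $\psi=(u,v)$:
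\begin{equation}
u'=\kappa u+m^\dag v,\qquad v'=mu-\kappa v .\label{sys}
\end{equation}
The solutions decaying at $-\infty$ form an $n$-dimensional space, and so do the solutions
decaying at $+\infty$. Since $(|u|^2-|v|^2)'=2\,\re\kappa\,(|u|^2+|v|^2)$, these spaces are
given by $v=wu$ and $u=\tilde wv$, respectively, with $\|w\|,\|\tilde w\|<1$. The Weyl
matrices $w,\tilde w$ (see, e.g., \cite{CG}) are analytic in $\kappa$ and obey
\begin{equation}
w'=m-2\kappa w-wm^\dag w,\qquad
\tilde w'=m^\dag+2\kappa\tilde w-\tilde wm\tilde w .\label{Ric}
\end{equation}
At each $z$, the right hand sides vanish on the contractions
\begin{equation}
w_0=m(\kappa+\Omega)^{-1},\qquad \tilde w_0=-(\kappa+\Omega)^{-1}m^\dag,\qquad
\Omega=\sqrt{\kappa^2+m^\dag m}.
\end{equation}
The two spaces of solutions are complementary, and the limiting coefficient matrices of
(\ref{sys}) have no imaginary eigenvalues. Hence $w-w_0$ and $\tilde w-\tilde w_0$ decay
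exponentially at both ends, locally uniformly in $\kappa$ \cite{Cop}. Our results for planar
walls will be expressed through the function
\begin{equation}
\vartheta(\kappa)=-2\int dz\,\im\tr\bigl(m^\dag w\bigr),\qquad\kappa>0,\label{vt}
\end{equation}
which plays the role of the chiral angle of the wall seen at the energy scale $\kappa$. We
need three of its properties.

The first is a relation to the resolvent. The kernel of $(h+\ii\kappa)^{-1}$ jumps by
$\ii\tau_3$ across the diagonal. Its limit from the left is therefore $-\ii P\tau_3$, where
$P=\binom1w(1-\tilde ww)^{-1}(1,\,-\tilde w)$ projects on the first space of solutions along
the second one. The trace of this matrix is $-\ii(n+2\,\tr Yw)$ with
$Y=(1-\tilde ww)^{-1}\tilde w$. For real $\kappa$, the density of $\Tr h(h^2+\kappa^2)^{-1}$
is its real part, $2\,\im\tr Yw$. Let a dot denote $\partial_\kappa$. From (\ref{Ric}),
\begin{eqnarray*}
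&&Y'=m^\dag+Y(\kappa+wm^\dag)+(\kappa+m^\dag w)Y,\\
&&\dot w'=-2w-(\kappa+wm^\dag)\dot w-\dot w(\kappa+m^\dag w),
\end{eqnarray*}
so that $(\tr Y\dot w)'=\tr m^\dag\dot w-2\,\tr Yw$. At $z=\pm\infty$ the matrix $Y\dot w$
is a real function of $m^\dag m$, and its trace is real. Integration over $z$ gives
\begin{equation}
\Tr\frac h{h^2+\kappa^2}=-\tfrac12\,\dot\vartheta(\kappa).\label{res}
\end{equation}

The second property is the decay at large $\kappa$. Let $(u,v)$ be a matrix solution with
$v=wu$ and invertible $u$. Put $\hat u=u-\tilde w_0v$, $\hat v=v-w_0u$ and
$\tilde\Omega=\sqrt{\kappa^2+mm^\dag}$. Then
\begin{equation}
\hat u'=\Omega\hat u-\tilde w_0'v,\qquad \hat v'=-\tilde\Omega\hat v-w_0'u .\label{hat}
\end{equation}
Let $Z=u\hat u^{-1}=(1-\tilde w_0w)^{-1}$. Comparing $(\ln\det\hat u)'$ with $(\ln\det u)'$,
we get
\begin{equation}
\bigl(\tr\ln(1-\tilde w_0w)\bigr)'=\tr(\Omega-\kappa)-\tr m^\dag w-\tr\tilde w_0'wZ .\label{id}
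\end{equation}
For real $\kappa$, both $\tr(\Omega-\kappa)$ and the boundary values of the logarithm are
real. Hence
\begin{equation}
\vartheta(\kappa)=-\ii\bigl[\Lambda(\kappa)-\overline{\Lambda(\bar\kappa)}\,\bigr],\qquad
\Lambda(\kappa)=\int dz\,\tr\tilde w_0'wZ ,\label{Lam}
\end{equation}
and this formula continues $\vartheta$ analytically to $\re\kappa>0$. By (\ref{hat}), the
matrix $y=\hat v\hat u^{-1}=(w-w_0)Z$ satisfies
\begin{equation*}
y'=-\tilde\Omega y-y\Omega-w_0'Z+y\tilde w_0'wZ,\qquad y(-\infty)=0 .
\end{equation*}
For large $|\kappa|$ we have $w_0,\tilde w_0=O(|\kappa|^{-1})$. Since $\|w\|<1$, the matrices
$Z$ and $y$ are uniformly bounded, so the last two terms are bounded by $C\|m'\|/|\kappa|$.
The matrices $\Omega,\tilde\Omega$ are normal with spectra in the right half-plane, and thus
$e^{-s\Omega},e^{-s\tilde\Omega}$ are contractions for $s>0$. Variation of constants gives
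$y=O(|\kappa|^{-1})$, and hence $w=O(|\kappa|^{-1})$, uniformly in the half-plane. For
$|\arg\kappa|\le\pi/4$ these exponentials decay at a rate of order $|\kappa|$, which improves
the estimate to $y=O(|\kappa|^{-2})$. Inserting $w_0\simeq m/2\kappa$ and
$\tilde w_0\simeq-m^\dag/2\kappa$ in (\ref{Lam}), we conclude that
$\vartheta=O(|\kappa|^{-2})$ uniformly for $\re\kappa>0$, while in the sector
\begin{equation}
\vartheta(\kappa)=\frac W{2\kappa^2}+O(\kappa^{-3}),\qquad
W=\int dz\,\im\tr\bigl(m^\dag m'\bigr).\label{asy}
\end{equation}

The third property is a trace formula. Let $h_0$ be the direct sum of two operators of the
form (\ref{h}) on the half-lines $\pm z>0$, with constant masses $m^\pm$ and boundary
conditions $v=U^\pm u$. The map $(u,v)\mapsto(U^{\pm\dag}v,U^\pm u)$ preserves these
conditions and anticommutes with $h_0$. Odd functions of $h_0$ thus have zero trace density.
The resolvents of $h$ and $h_0$ differ by a trace class operator, because $m-m^\pm$ is
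integrable on the corresponding half-line and a change of boundary conditions has finite
rank. For such a pair, Krein's theorem \cite[Sec.~8.7]{Yaf} provides a real function $\xi$,
integrable with the weight $(1+E^2)^{-1}$, such that
$\Tr[f(h)-f(h_0)]=\int dE\,\xi\,\partial_Ef$. Here $f$ may be a Schwartz function or a
decaying rational function without real poles. For odd $f$ this becomes
\begin{equation}
\Tr f(h)=-2\int_0^\infty dE\,\cN(E)\,\partial_Ef(E),\label{Krein}
\end{equation}
where $\cN(E)=-\frac12[\xi(E)+\xi(-E)]$ up to an arbitrary constant. Take
$f=E/(E^2+\kappa^2)$, for which $\partial_Ef=-\partial_\kappa[\kappa/(E^2+\kappa^2)]$. By
(\ref{res}), the constant can be chosen so that
\begin{equation}
\vartheta(\kappa)=-4\int_0^\infty dE\,\frac{\kappa\,\cN(E)}{\kappa^2+E^2}.\label{Poi}
\end{equation}
For complex $\kappa$ the real part of (\ref{Poi}) is a Poisson integral. Therefore, for
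almost all $E$,
\begin{equation}
\cN(E)=-\frac1{2\pi}\,\re\vartheta(\ii E+0).\label{cN}
\end{equation}
The uniform estimate on $\vartheta$ gives $\cN=O(E^{-2})$ at large $E$. In particular, $\cN$
is integrable.

Now we substitute (\ref{fact}) and (\ref{Krein}) in (\ref{Ndef}). The regulator contributes
$O(\sqrt t)$, and we obtain
\begin{equation}
N(T,\mu)=\nu\int_0^\infty dE\,\cN(E)\,\partial_E\cF(E),\qquad
\lim_{T\to0}N(T,\mu)=\nu\,\cN(\mu),\label{NT}
\end{equation}
the limit being valid for almost all $\mu>0$. Thus $\cN(\mu)$ is the fermion number per flux
quantum at zero temperature. Multiplying (\ref{Poi}) by $\kappa\to\infty$ gives the sum rule
$\int_0^\infty d\mu\,\cN(\mu)=0$. A nonzero wall charge must therefore change sign as the
chemical potential grows.

Let the wall be gapped. The spectrum of $h$ near zero is then discrete, and by (\ref{Krein})
the function $\cN$ is constant on some interval $(0,E_0)$. So
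$N=\nu\,\cN(+0)=-\nu\,\vartheta(+0)/2\pi$. If $h$ has no zero modes, the two spaces of
solutions remain complementary at $\kappa=0$, and we may set $\kappa=0$ in (\ref{vt}). There
$|u|^2-|v|^2$ is conserved, so that $w$ is unitary, with $w(\pm\infty)=U^\pm$. By
(\ref{Ric}), $\tr w^{-1}w'=-2\ii\,\im\tr m^\dag w$. Consequently,
\begin{equation}
N=-\frac{e}{4\pi^2}\,\arg\det w(z,0)\Big\vert_{z=-\infty}^{z=+\infty}\int d^2x\,F_{12},
\label{Nexact}
\end{equation}
where the argument is followed continuously. For one flavour $w=e^{\ii\chi}$, and
\begin{equation}
N=-\nu\,\frac{\chi(+\infty)-\theta^-}{2\pi},\qquad
\chi'=2(\varphi_2\cos\chi-\varphi_1\sin\chi),\qquad\chi(-\infty)=\theta^- .\label{chi}
\end{equation}
The chiral angle of (\ref{old}) is replaced by the Pr\"ufer angle $\chi$, which relaxes
towards $\theta$ at the rate $2\varphi$ and is smooth at the zeros of $\varphi$. It ends at
$\theta^+$ modulo $2\pi$. Each full turn by which it falls behind changes $N$ by $\nu$.

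These formulas for $N$ also hold if the torus is replaced by a plane, with compactly
supported $F_{12}$ and any real $\nu$. In that case $\Tr\sigma_3e^{-t\cD^2}=\nu$ for all $t$
\cite{Ang}. Since $H^2=\cD^2+h^2$, this gives $\Tr He^{-tH^2}=\nu\,\Tr he^{-th^2}$, which is
all that is needed for $\eta(0,H)$.

The difference between (\ref{Nexact}) and (\ref{old}) can be arbitrarily large. Suppose that
$m$ is constant on each side of an interval $[z_1,z_2]$. Then $w=w_0$ for $z<z_1$. Using
(\ref{id}) only for $z>z_2$, we see that $\Lambda$ in (\ref{Lam}) may be replaced by
\begin{equation*}
-\int_{z_1}^{z_2}dz\,\tr m^\dag w-\tr\ln(1-\tilde w_0w)\big\vert_{z=z_2}.
\end{equation*}
Here $\|w\|<1$, and the eigenvalues of $1-\tilde w_0w$ lie in the right half-plane. By
(\ref{cN}),
\begin{equation}
|\cN(E)|\le\frac n2+\frac1\pi\int_{z_1}^{z_2}dz\,\tr|m| .\label{bound}
\end{equation}
Since $\partial_E\cF$ is a probability density on $(0,\infty)$, the same bound holds for
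$|N(T,\mu)/\nu|$. The charge of a wall is limited by its thickness, however many times the
phase winds.

Finally, let $n=1$, $m^-\neq0$, and $m=0$ for $z>z_2$. Only $z\le z_2$ contributes to
(\ref{vt}), and there $w$ is analytic in $\kappa$ near zero. Hence $\cN$ is continuous at
zero, and (\ref{chi}) holds with $\chi(+\infty)=\chi(z_2)$. For this case it was proposed in
\cite{MV} to use $\theta(z_2-0)$. The two answers differ in general: a rotation of the phase
in a thin layer changes $\theta(z_2-0)$ at will and has an arbitrarily small effect on
$\chi(z_2)$.

\section{Non-planar walls}\label{sec:non}
In this section $T=\mu=0$. The fields $m(x)$ and $A_j(x)$ are smooth and coincide with a
gapped planar configuration for $|z|>z_0$. For $|z|\le z_0$ they may depend on all
coordinates. We assume that $m$ is invertible and that at every point
\begin{equation}
\|\sigma_j\otimes\partial_jU\|<2\,m_{\min},\label{cond}
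\end{equation}
where $m_{\min}(x)$ is the smallest eigenvalue of $|m(x)|$. For one flavour this reads
$|\nabla\theta|<2\varphi$. No condition is imposed on the gradient of $|m|$ or on the
magnetic field.

Consider first a planar wall, for which (\ref{cond}) means $\|U'\|<2m_{\min}$. Any nonzero
solution of (\ref{sys}) with $\kappa=0$ satisfies
\begin{equation*}
\re\bigl(u^\dag U^\dag v\bigr)'=u^\dag|m|u+v^\dag U|m|U^\dag v+\re u^\dag U'^\dag v>0 .
\end{equation*}
Hence $h$ has no zero modes, and the eigenvalues of $U^\dag w$ stay in the right half-plane.
They equal $1$ at both ends. So $\arg\det w$ in (\ref{Nexact}) may be replaced by
$\arg\det m$.

In the general case we use the chiral basis and introduce a Hermitian unitary matrix $K$:
\begin{equation}
H=\begin{pmatrix}-\ii\sigma_j(D_j+\cB_j)&m^\dag\\ m&\ii\sigma_jD_j\end{pmatrix},\qquad
K=\begin{pmatrix}0&U^\dag\\U&0\end{pmatrix}.
\end{equation}
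The anti-Hermitian flavour connection $\cB$ is auxiliary, and (\ref{H}) corresponds to
$\cB=0$. The anticommutator of these operators contains no derivatives,
\begin{equation}
KH+HK=\begin{pmatrix}2|m|&X^\dag\\X&2U|m|U^\dag\end{pmatrix},\qquad
X=\ii\sigma_j(\partial_jU-U\cB_j).\label{anti}
\end{equation}
If $\|X\|<2m_{\min}$ everywhere, then $KH+HK\ge2\varepsilon$ with some $\varepsilon>0$,
because $X\to0$ at infinity. This implies $\|H\psi\|\ge\varepsilon\|\psi\|$.

As long as this gap is open, a compactly supported variation changes the trace in
(\ref{Ndef}) by $-2\sqrt{t/\pi}\,\Tr(\delta H\,e^{-tH^2})$ \cite{Gil,Mul}. Write
$H^2=-(\nabla^2+\mathcal E)$. Since $\tr\delta H=0$, the heat kernel expansion gives
$\delta N=(8\pi^2)^{-1}\int d^3x\,\tr(\delta H\,\mathcal E)$. The off-diagonal blocks of
$\mathcal E$ are linear in $\sigma_j$, so variations of $m$ do not contribute. The upper
diagonal block is $\frac\ii2\epsilon^{jkl}\sigma_l[D_j+\cB_j,D_k+\cB_k]-m^\dag m$. Thus, at
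fixed $A$,
\begin{equation}
\delta N=\frac1{4\pi^2}\int\tr\bigl[\delta\cB\wedge(d\cB+\cB\wedge\cB-\ii eF)\bigr].\label{var}
\end{equation}

We now deform the wall to a planar one in three steps. First, we add $\lambda\rho(z)$ to
$|m|$, where $\rho\ge0$ is smooth, has compact support and equals $1$ for $|z|\le z_0$.
Raising $\lambda$ from zero to a large value preserves (\ref{cond}), and hence $N$. Second,
we put $U_0(z)=U(0,0,z)$ and $g=U_0^{-1}U$, and conjugate $H$ with $\mathrm{diag}(g,1)$. This
does not change $N$. The phase of the mass becomes $U_0$, and the connection becomes
$\cB=g\,dg^{-1}$, which vanishes for $|z|>z_0$. Third, we take $\cB=s\,g\,dg^{-1}$ with $s$
going from $1$ to $0$, and interpolate linearly between the modulus of the mass and its
value on the line $x^1=x^2=0$. This affects only the region $|z|\le z_0$, where
$m_{\min}\ge\lambda$. For large $\lambda$ the gap stays open by (\ref{anti}). The final wall
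is planar and obeys (\ref{cond}).

In the third step $d\cB+\cB\wedge\cB=(s^2-s)(g\,dg^{-1})^2$. Integrating (\ref{var}), we find
\begin{equation*}
N-N_{\rm planar}=\frac1{24\pi^2}\int\tr(g^{-1}dg)^3-\frac e{4\pi^2}\int d(\arg\det g)\wedge F .
\end{equation*}
We have $g=1$ for $|z|>z_0$ and on the line $x^1=x^2=0$. Hence $\arg\det g$ is single valued
with compact support, and the last integral vanishes. Since $U_0$ depends on $z$ only,
$\tr(g^{-1}dg)^3$ and $\tr(U^{-1}dU)^3$ differ by the differential of a compactly supported
form. We conclude that under the condition (\ref{cond})
\begin{equation}
N=-\frac\nu{2\pi}\,\arg\det m\Big\vert_{z=-\infty}^{z=+\infty}
+\frac1{24\pi^2}\int\tr(U^{-1}dU)^3 .\label{Ngen}
\end{equation}
Both terms are familiar from the leading order of the derivative expansion
\cite{GW,AFMV,MV}. What is new is that they give the exact answer, integer part included,
throughout the region (\ref{cond}) and in an arbitrarily strong magnetic field.

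The factor $2$ in (\ref{cond}) cannot be replaced by any $c>2$. Take a planar wall with
$n=1$, $\nu\ne0$ and constant $\varphi$. Let $\theta$ grow by $c_1\varphi\ell$ over an
interval of length $\ell$, with $2<c_1<c$ and $0\le\theta'<c\varphi$. Then (\ref{Ngen}) would
give $|N/\nu|=c_1\varphi\ell/2\pi$, which contradicts (\ref{bound}) for large $\ell$.

\section{Induced Chern-Simons term at finite momentum}\label{sec:ind}
We return to a general planar wall, now of infinite area, and probe it with a weak
electromagnetic field that depends on time and on $x^1,x^2$, with $A_3=0$. We compute the
current integrated across the wall. Independence of $z$ is the relevant approximation for
light in a Dirac material, since the Fermi velocity is much smaller than the speed of light.

In Euclidean time, $\sigma_3(D_0+H)=\slashed D+h$, where $\slashed D=\Gamma^aD_a$ and
$\Gamma^{0,1,2}=(\sigma_3,\sigma_2,-\sigma_1)$. The operator $h$ commutes with $\slashed D$
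and acts as the mass of a $(2+1)$ dimensional fermion, cf.\ \cite{Vol}. The propagator is
$(h-\slashed D)(h^2-\slashed D^2)^{-1}$. The parity odd part of the current consists of the
terms with an odd number of $\Gamma$ matrices,
\begin{equation}
J^a_{\rm odd}=-\int dz\,\tr\Bigl[\Gamma^a\,h\,
\bigl(h^2-D^2-\tfrac e2\epsilon^{bcd}\Gamma^bF_{cd}\bigr)^{-1}\Bigr](x,x).
\end{equation}
To first order in the field, only the explicit insertion of $F_{cd}$ survives the trace. In
momentum space,
\begin{eqnarray}
&&J^a_{\rm odd}(p)=\frac{e\,k(p)}{4\pi}\,\epsilon^{abc}F_{bc}(p),\nonumber\\
&&k(p)=-4\pi\int\frac{d^3q}{(2\pi)^3}\,\Tr\frac h{(h^2+q^2)(h^2+(q+p)^2)} .\label{loop}
\end{eqnarray}
At $T>0$ the integral over $q_0$ becomes the sum over $q_0=(2j+1)\pi T+\ii\mu$. Thus the
level of the Chern-Simons action of \cite{MV} is replaced by a form factor, and the Hall
conductivity is $e^2k(p)/2\pi$.

Let us apply (\ref{Krein}) to the trace in (\ref{loop}). The values of $q^2$ and $(q+p)^2$ lie
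in a closed sector that excludes the negative axis. The $M$ derivative of
$M(M^2+q^2)^{-1}(M^2+(q+p)^2)^{-1}$ is therefore bounded by $C|q^2|^{-1}|(q+p)^2|^{-1}$
uniformly in $M$. For $p\neq0$ this bound is integrable over $q$, and $\cN$ is integrable
over $M$. So (\ref{loop}) converges absolutely, and the integrations can be interchanged:
\begin{equation}
k(p)=-2\int_0^\infty dM\,\cN(M)\,\partial_Mk_M(p).\label{master}
\end{equation}
Here $k_M$ is (\ref{loop}) with $h$ replaced by a number $M$, that is, the form factor of a
single planar fermion. Equation (\ref{master}) holds for all $T$ and $\mu$ and all $p\ne0$.
No subtraction is needed. Pauli-Villars fields with constant masses have $\cN=0$ and would
not contribute.

The function $k_M$ is simple in two cases. The first is $T=\mu=0$, with $p$ now denoting the
length of the three-momentum. The second is a spatially uniform probe with Matsubara
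frequency $p\neq0$ at any $T$ and $\mu$. In the first case we direct the momentum along the
time axis. In both cases, partial fractions show that the integral or sum over $q_0$ of
$(q_0^2+E^2)^{-1}((q_0+p)^2+E^2)^{-1}$ equals $\cF(E)/[E(4E^2+p^2)]$, where
$E^2=M^2+q_1^2+q_2^2$. Hence
\begin{equation}
k_M(p)=-2M\int_M^\infty\frac{\cF(E)\,dE}{4E^2+p^2}.\label{kM}
\end{equation}
Substitution in (\ref{master}) gives our main result,
\begin{equation}
k(p)=4\int_0^\infty dE\,\frac{\cF(E)\,\cS(E)}{4E^2+p^2},\qquad
\cS(E)=\int_0^EdM\,\bigl[\cN(M)-\cN(E)\bigr].\label{main}
\end{equation}
The retarded response at a real frequency $\omega$ is obtained at $p^2=-(\omega+\ii0)^2$. For
almost all $\omega>0$,
\begin{equation}
\im k=\frac\pi\omega\,\cF(\omega/2)\,\cS(\omega/2).\label{Imk}
\end{equation}
So the absorptive Hall conductivity measures how much the wall charge at the chemical
potential $\omega/2$ differs from its average over lower chemical potentials. The relation
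can be inverted. Since $\cS/E^2=-\partial_E\bigl(E^{-1}\int_0^E\cN\,dM\bigr)$, we have
\begin{equation}
\cN(E)=\int_E^\infty dM\,\frac{\cS(M)}{M^2}-\frac{\cS(E)}E .\label{inv}
\end{equation}
The wall profile does not enter (\ref{main})--(\ref{inv}). They relate two observables
directly.

From now on $T=\mu=0$, so that $k_M=-(M/p)\arctan(p/2M)$. Then (\ref{master}) reads
\begin{equation}
k(p)=\int_0^\infty ds\,\Bigl(\arctan\frac1s-\frac s{1+s^2}\Bigr)\,\cN(ps/2).\label{avg}
\end{equation}
The weight is positive and integrates to $1$. Hence $k(p)$ obeys the bound (\ref{bound})
whenever $\cN$ does. For a gapped wall $k(0)=\cN(+0)=N/\nu$. Moreover, $\cS$ then vanishes on
$(0,E_0)$, and (\ref{main}) gives all tangential derivative corrections as a series that
converges for $p<2E_0$:
\begin{equation}
k(p)=\frac N\nu+\sum_{j\ge1}\Bigl(-\frac{p^2}4\Bigr)^j
\int_{E_0}^\infty dE\,\frac{\cS(E)}{E^{2j+2}} .
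\end{equation}

For computations it is better to stay at real $\kappa$. We write
\begin{equation*}
k_M=-\frac1\pi\int_0^1dx\int_0^\infty dq\,\frac M{M^2+q^2+x(1-x)p^2}
\end{equation*}
in (\ref{master}) and use (\ref{Krein}) and (\ref{res}). All integrals again converge
absolutely, and
\begin{eqnarray}
k(p)&=&\frac1{2\pi}\int_0^1dx\int_0^\infty dq\;
\dot\vartheta\Bigl(\sqrt{q^2+x(1-x)p^2}\Bigr)\nonumber\\
&=&\frac1{2\pi p}\int_0^\infty d\kappa\,\kappa\,\dot\vartheta(\kappa)\,
\ln\Bigl|\frac{2\kappa+p}{2\kappa-p}\Bigr| .\label{kp}
\end{eqnarray}
Together with (\ref{Ric}) and (\ref{vt}), this reduces the form factor of any wall to one
first order differential equation and quadratures.

By (\ref{asy}) and Cauchy's estimate, $\dot\vartheta=-W\kappa^{-3}+O(\kappa^{-4})$ at large
$\kappa$. By (\ref{Poi}), $\kappa^2\dot\vartheta$ is bounded. For $\kappa<p/4$ the logarithm
in (\ref{kp}) is $4\kappa/p+O(\kappa^3/p^3)$, and the region $\kappa>p/4$ contributes
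$O(p^{-2})$. Therefore,
\begin{equation}
k(p)=-\frac{2W}\pi\,\frac{\ln p}{p^2}+O(p^{-2}),\qquad p\to\infty .\label{UV}
\end{equation}
For one flavour $W=\int\varphi^2d\theta$. At low momenta the Hall conductivity measures the
angle swept by the mass in the complex plane, up to full turns. At high momenta it measures
the swept area.

As an example, let $n=1$ and let $m(z)$ stay on a straight line. A global chiral rotation
does not change $\vartheta$, so we take $m=\varphi_1(z)+\ii m_5$ with constant $m_5\neq0$. For
real $\kappa$, the functions $a=u+v$ and $b=(\kappa+\ii m_5)(u-v)$ obey the real system
$a'=\varphi_1a+b$, $b'=(\kappa^2+m_5^2)a-\varphi_1b$. Thus $a=(1+w)u$ may be taken real, and
it has no zeros. Since $(\arg u)'=\im\bar mw$, we get
\begin{equation*}
\vartheta=2\arg(1+w_0)\Big\vert_{-\infty}^{+\infty},\qquad
\dot\vartheta=-\frac{m_5}{\Omega(\Omega+\varphi_1)}\Big\vert_{-\infty}^{+\infty}.
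\end{equation*}
With $s_x=\sqrt{m_5^2+x(1-x)p^2}$, the first line of (\ref{kp}) yields
\begin{equation}
k(p)=\frac{m_5}{2\pi}\int_0^1\frac{dx}{s_x}
\Bigl(\arctan\frac{\varphi_1^+}{s_x}-\arctan\frac{\varphi_1^-}{s_x}\Bigr).\label{line}
\end{equation}
For this class, which contains the walls of \cite{Vol,MB}, the whole form factor is
independent of the profile. It reduces to (\ref{old}) at $p=0$, and it agrees with
(\ref{UV}), where $W=-m_5(\varphi_1^+-\varphi_1^-)$.

Any step is a limit of such walls, so (\ref{line}) covers sharp interfaces as well. As
explained in \cite{MV}, an infinite mass on one side of a step gives the chiral bag boundary
condition \cite{RGB} with the angle $\theta^-$. In this limit the second arctangent becomes
$\pi/2$, and $\varphi_1^++\ii m_5=\varphi^+e^{\ii(\theta^+-\theta^-)}$. At fixed $p\ne0$ the
result vanishes for $\varphi^+\to0$ and tends to $-\frac14\,\mathrm{sgn}\,m_5$ for
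$|m_5|\to\infty$. If the latter value is subtracted, as in the Pauli-Villars scheme of
\cite{FKV}, a massless fermion acquires the level $\pm\frac14$. This is the value found in
\cite{KV}.

\section{Conclusions}\label{sec:con}
We have shown that one function, $\vartheta(\kappa)$, controls both the fermion number and
the Hall response of a planar wall. Its value at zero gives the vacuum fermion number with
all level crossings included. Its boundary values on the imaginary axis give the fermion
number at finite density and temperature, and its transform (\ref{kp}) gives the Chern-Simons
form factor. Eliminating $\vartheta$ leads to the relations (\ref{main})--(\ref{inv}) between
the induced charge and the optical Hall conductivity. The fermion number (\ref{old}) of
\cite{MV} is exact for walls of any shape with $|\nabla\theta|<2\varphi$. For steeper walls
it can fail by an arbitrarily large multiple of $\nu$.

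Two questions remain open. For non-planar walls that violate (\ref{cond}) we have no formula
for the number of level crossings. Also, our probe field does not depend on $z$, so the terms
of the parity odd action with normal derivatives of the electromagnetic field are not
determined by (\ref{master}).

\end{document}
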